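\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\Y{{\mathcal{Y}}}
\def\CH{{\mathrm{CH}}}
\def\Pic{{\mathrm{Pic}}}
\def\Res{{\mathrm{Res}}}
\def\div{{\mathrm{div}}}
\def\ind{{\mathrm{ind}}}

\begin{document}
\title[Indecomposability of bitangent cycles]{Indecomposability of bitangent cycles on quartic $K3$ surfaces by restriction to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sato attached a higher Chow cycle of type $(2,1)$ on the $K3$ surface $w^4=f(x,y,z)$ to a pair of bitangents of the quartic $f=0$. He proved that, for very general $f$, this cycle and its image under the covering automorphism span a group of rank 2 modulo decomposable cycles. We give a short proof of this theorem, in which the computation of the regulator is replaced by the evaluation of one rational function at two points. The proof applies to every $f$ with algebraically independent coefficients.
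\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex $K3$ surface and $\CH^2(X,1)$ its higher Chow group in the sense of Bloch (\cite{Blo86}). The cokernel $\CH^2(X,1)_\ind$ of the product map $\Pic(X)\otimes\C^\times\to\CH^2(X,1)$ is known as the \textit{indecomposable part}. Any two smooth rational curves on $X$ meeting twice give an element of this group. The difficulty lies in proving that such an element is non-zero.

This paper concerns the surfaces $X_f: w^4=f(x,y,z)$ studied by Kond\=o (\cite{Kon00}), which carry the automorphism $\sigma:w\mapsto\sqrt{-1}\,w$. In \cite{Sat24}, Sato introduced a variety $S$ parametrizing quartic forms $f$ with a marked pair of bitangents, and for $s\in S$ he built a cycle $\xi_s\in\CH^2(X_f,1)$ from two conics lying over the bitangents. We give a new proof of his main theorem.

\begin{thm}[Theorem \ref{main}]\label{intro}
If $s\in S$ is very general, the subgroup of $\CH^2(X_f,1)_\ind$ spanned by $\xi_s$ and $\sigma_*\xi_s$ has rank $2$, and so $\operatorname{rank}\CH^2(X_f,1)_\ind\ge2$. More precisely, this holds whenever the coefficients of $f$ are algebraically independent over $\Q$.
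\end{thm}

The proof in \cite{Sat24} uses normal functions. It passes to a one-parameter subfamily dominated by products of curves, determines the Picard--Fuchs operator, and applies that operator to a double integral representing the regulator. Sreekantan (\cite{Sre24}) extended the construction to $K3$ double covers of del Pezzo surfaces and gave a second argument for generic indecomposability, without addressing the rank. He lets one of the two rational curves break up and computes the boundary of the cycle in the localization sequence, using a blow-up and intersection numbers on the degenerate fiber.

Our proof needs no regulator, no differential equation and no degeneration of the cycle. Put $\eta=\xi_s-\sigma^2_*\xi_s$. For very general $f$, the involution $\sigma^2$ fixes every decomposable cycle. It is therefore enough to show that $\eta$ is non-torsion in $\CH^2(X_f,1)$ \textit{itself}, and this can be tested on any one member of the family, whether or not $\eta$ is indecomposable there. We take a member that contains a line $L$, and find that
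\[
\eta|_L=9\quad\text{in}\quad \CH^2(L,1)\simeq\C^\times .
\]
Since $9$ is not a root of unity, the theorem follows.

Several ingredients come from earlier work. Passing to the anti-invariant part, testing on a special member, and deducing rank 2 from the action of $\Z[\sqrt{-1}]$ are ideas used for normal functions in \cite{MS23} and \cite{Sat24}; we apply them to the cycles directly. Intersecting a family of higher cycles with an algebraic cycle that exists only on a special fiber is Mellit's method for computing CM values of higher Green's functions (\cite{Mel08}). Lemma \ref{spec} is a standard specialization argument; see \cite[Theorem 2.1]{CF02} for a harder result of this kind. Proposition \ref{pic} also follows from Kond\=o's description of the period map. We include proofs of both. The new steps are the normal form in Lemma \ref{normal}, which makes the cycle independent of the parameters, and the use of the line in Proposition \ref{nine}.

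Section 2 collects the formal properties of higher Chow cycles that we need. Section 3 treats the Picard group of $X_f$. In Section 4 we recall Sato's cycle and put it in normal form. In Section 5 we restrict it to a line and finish the proof.

\section{Preliminaries}
\subsection{Higher Chow cycles}
Let $Y$ be a smooth irreducible quasi-projective variety over a field $k$ of characteristic $0$, and let $Y^{(n)}$ be the set of its subvarieties of codimension $n$. Then $\CH^2(Y,1)$ is the homology of
\begin{equation}\label{gersten}
K_2^{\mathrm M}(k(Y))\xrightarrow{\ T\ }\bigoplus_{D\in Y^{(1)}}k(D)^\times\xrightarrow{\ \div\ }\bigoplus_{Y^{(2)}}\Z ,
\end{equation}
where $T$ is the tame symbol (\cite[Corollary 5.3]{Mul00}). We write its elements as sums $\zeta=\sum_j(D_j,g_j)$ with $\sum_j\div(g_j)=0$. The \textit{decomposable} cycles form the image of the map $\Pic(Y)\otimes k^\times\to\CH^2(Y,1)$, $[D]\otimes a\mapsto(D,a)$.

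The group $\CH^2(Y,1)$ is contravariant for all morphisms of such varieties (\cite{Blo86}, \cite{Blo94}). Pull-back is computed term by term for a smooth morphism, for an extension of the base field, and for restriction to a subvariety in general position.

In particular, let $L\subset Y$ be a smooth projective curve. By Weil reciprocity, $(x,a)\mapsto N_{k(x)/k}(a)$ defines a homomorphism $N:\CH^2(L,1)\to k^\times$. If $L$ meets each $D_j$ transversally, in $k$-rational points where $g_j$ is regular and non-zero, then
\begin{equation}\label{eval}
N(\zeta|_L)=\prod_j\ \prod_{x\in L\cap D_j}g_j(x).
\end{equation}

\subsection{Specialization}
\begin{lem}\label{spec}
Let $p:\Y\to B$ be a smooth projective morphism with geometrically connected fibers, where $B$ is a smooth irreducible quasi-projective $\Q$-variety. Let $b\in B(\C)$ lie over the generic point of $B$, and let $b_0\in B(\Q)$. If $\zeta\in\CH^2(\Y,1)$ is torsion on $\Y_b$, then it is torsion on $\Y_{b_0}$.
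\end{lem}
\begin{proof}
Let $K=\Q(B)$, embedded in $\C$ by $b$. Replacing $\zeta$ by a multiple, we may assume that it vanishes on $\Y_b=\Y_K\otimes_K\C$. A relation expressing this has finitely many coefficients, so $\zeta$ vanishes on $\Y_K\times_KV$ for some smooth affine $K$-variety $V$. Restricting to a closed point $v\in V$ and pushing forward, we get $[K(v):K]\,\zeta=0$ on $\Y_K$. Hence we may assume that $\zeta$ vanishes on $\Y_K$.

The varieties $\Y$ and $\Y_K$ have the same function field. After subtracting a tame symbol, we can thus represent $\zeta$ on divisors which do not dominate $B$:
\[
\zeta=\sum_j\bigl(p^{-1}(D_j),g_j\bigr),\qquad D_j\in B^{(1)}\text{ distinct}.
\]
A zero or pole of $g_j$ dominating $D_j$ could not be cancelled by any other term, so there is none. The generic fiber of $p^{-1}(D_j)\to D_j$ is smooth, projective and geometrically connected, and therefore $g_j\in\Q(D_j)^\times$. Since $p^*$ is injective on cycles, $\beta=\sum_j(D_j,g_j)$ has divisor zero on $B$, and $\zeta=p^*\beta$. So the restriction of $\zeta$ to $\Y_{b_0}$ is pulled back from $\CH^2(\operatorname{Spec}\Q,1)$, which is zero by (\ref{gersten}).
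\end{proof}

\section{Kond\=o's $K3$ surfaces}
Let $f\in\C[x,y,z]$ be a quartic form defining a smooth curve $C\subset\P^2$. Let $X_f\subset\P^3$ be the surface $w^4=f(x,y,z)$, and $\pi:X_f\to\P^2$ the map forgetting $w$. We put
\[
\sigma[x:y:z:w]=[x:y:z:\sqrt{-1}\,w],\qquad \iota=\sigma^2 .
\]
We call $f$ \textit{generic} if its 15 coefficients are algebraically independent over $\Q$. The next proposition is the only place where Hodge theory enters.

\begin{prop}[cf.\ \cite{Kon00}]\label{pic}
If $f$ is generic, then $\iota$ acts trivially on $\Pic(X_f)$, and hence fixes every decomposable cycle in $\CH^2(X_f,1)$.
\end{prop}
\begin{proof}
Any two generic forms are conjugate under an automorphism of $\C$, and the corresponding surfaces are then isomorphic as schemes with involution. So it suffices to treat one generic $f$.

Let $F=w^4-f$, and let $\Omega$ be the standard generator of $H^0(\P^3,\Omega^3(4))$. By Griffiths' theorem (\cite{Gri69}), the primitive part of $H^2(X_f,\C)$ is spanned by the classes $\Res(A\Omega/F^{n+1})$, where $n=0,1,2$ and $A$ runs over monomials spanning the degree $4n$ part of the Jacobian ring of $F$. Since $w^3=0$ in that ring, we may take $A=w^jm(x,y,z)$ with $j\le2$, and $\sigma^*$ multiplies such a class by $\sqrt{-1}^{\,j+1}$. Thus the $\sqrt{-1}$-eigenspace $H\subset H^2(X_f,\C)$ is spanned by the classes with $j=0$. Up to scalars, these are $\omega_f=\Res(\Omega/F)$ and its first and second derivatives with respect to the coefficients of $f$.

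Trivialize $H^2(X_f,\Z)$ over a small ball of quartic forms. By Baire's theorem, the ball contains a generic $f$ at which each of the countably many holomorphic functions $\langle\gamma,\omega_f\rangle$, $\gamma\in H^2(X_f,\Z)$, is non-zero unless it vanishes identically. Let $\gamma\in\Pic(X_f)\subset H^2(X_f,\Z)$ for this $f$. Then $\langle\gamma,\omega_f\rangle=0$, so all derivatives of this function vanish too, and $\gamma$ is orthogonal to $H$. Being real, $\gamma$ is orthogonal to $H\oplus\overline H$, which is the $(-1)$-eigenspace of $\iota^*$. Hence $\iota^*\gamma=\gamma$.
\end{proof}

\section{The cycle attached to two bitangents}
\subsection{Sato's construction}
We call a bitangent of $C$ \textit{ordinary} if its two points of contact are distinct. Two different bitangents meet outside $C$, because $C$ has only one tangent line at each point. The inverse image under $\pi$ of an ordinary bitangent is a union of two smooth conics, which are stable under $\iota$ and meet only over $C$.

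\begin{defn}[{\cite[Section 4]{Sat24}}]
Let $S$ be the variety of quadruples $s=(f,l_0,l_1,Q)$, where $f$ defines a smooth quartic, $l_0\ne l_1$ are ordinary bitangents, and $Q\in X_f$ lies over $l_0\cap l_1$. For $i=0,1$, let $C_i\subset\pi^{-1}(l_i)$ be the conic through $Q$, and choose a rational function $h_i$ on $C_i$ with divisor $\iota Q-Q$. We put
\[
\xi_s=(C_0,h_0)+(C_1,h_1^{-1})\in\CH^2(X_f,1).
\]
Another choice of the $h_i$ changes $\xi_s$ by a decomposable cycle.
\end{defn}

\begin{thm}\label{main}
Let $s=(f,l_0,l_1,Q)\in S$ with $f$ generic. Then $\xi_s$ and $\sigma_*\xi_s$ are linearly independent over $\Z$ in $\CH^2(X_f,1)_\ind$. In particular, they span a subgroup of rank $2$ for very general $s\in S$.
\end{thm}

\subsection{A normal form}
For a quadratic form $r$ in $x,y,z$, put
\[
f_r=(x^2-3y^2)^2+(z^2-y^2)\,r .
\]

\begin{lem}\label{normal}
A linear change of $x,y,z$ brings any $s\in S$ to the form
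\[
f=f_r,\qquad l_0=\{z=y\},\qquad l_1=\{z=-y\},\qquad Q=[1:0:0:1].
\]
If the original form $f$ is generic, then the six coefficients of $r$ are algebraically independent over $\Q$.
\end{lem}
\begin{proof}
Since $\pi(Q)\notin C$, there are linear coordinates $x,u,v$ with $l_0=\{v=0\}$, $l_1=\{u=0\}$ and $Q=[1:0:0:1]$. Then $f(1,0,0)=1$, so
\[
f(x,u,0)=(x^2+2a_0xu+b_0u^2)^2,\qquad f(x,0,v)=(x^2+2a_1xv+b_1v^2)^2 .
\]
Taking $x+a_0u+a_1v$ as the new $x$, we get $a_0=a_1=0$. Now $b_0b_1\ne0$ because the bitangents are ordinary, and we rescale $u$ and $v$ so that $b_0=b_1=-3$. Put $y=u+v$ and $z=u-v$. Then $f-(x^2-3y^2)^2$ vanishes on both lines $z=\pm y$, so it is divisible by $z^2-y^2$.

The 15 original coefficients of $f$ lie in the field generated by the 9 entries of the coordinate change and the 6 coefficients of $r$. Comparing transcendence degrees gives the last assertion.
\end{proof}

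In these coordinates the two conics do not depend on $r$:
\[
C_0=\{z=y,\ w^2=x^2-3y^2\},\qquad C_1=\{z=-y,\ w^2=x^2-3y^2\}.
\]
On each of them $y$ has simple zeros at $Q$ and $\iota Q=[1:0:0:-1]$, and
\[
\frac{x+w}{y}=\frac{3y}{x-w}.
\]
This function has divisor $\iota Q-Q$, so we may take it as $h_0$ and as $h_1$. Its transform under $\iota$ is $(x-w)/y$. Hence $\xi_s-\iota_*\xi_s$ equals
\begin{equation}\label{eta}
\eta_r=\left(C_0,\frac{x+w}{x-w}\right)+\left(C_1,\frac{x-w}{x+w}\right).
\end{equation}

Let $B\subset\mathbb A^6_\Q$ be the open set of those $r$ for which $f_r$ defines a smooth curve, and let $\Y\subset\P^3\times B$ be the family $w^4=f_r$. With $C_i\times B$ in place of $C_i$, formula (\ref{eta}) defines an element $\eta\in\CH^2(\Y,1)$ whose restriction to $\Y_r=X_{f_r}$ is $\eta_r$.

\section{A special member containing a line}
\begin{prop}\label{nine}
The form $r_0=y^2+z^2$ belongs to $B(\Q)$, and $\eta_{r_0}$ is non-torsion.
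\end{prop}
\begin{proof}
The surface $w^4=f_{r_0}$ is
\[
w^4-z^4=(x^2-2y^2)(x^2-4y^2).
\]
It is smooth, since both sides are binary forms without multiple roots. It contains the line
\[
L=\{x=2y,\ w=z\}.
\]
This line crosses the planes $z=y$ and $z=-y$ transversally, at the points
\[
[2:1:1:1]\in C_0\qquad\text{and}\qquad[2:1:-1:-1]\in C_1 .
\]
By (\ref{eval}) and (\ref{eta}),
\[
N(\eta_{r_0}|_L)=\frac{2+1}{2-1}\cdot\frac{2-(-1)}{2+(-1)}=9,
\]
which has infinite order in $\Q^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a\xi_s+b\sigma_*\xi_s$ is decomposable, with $a,b\in\Z$. By Proposition \ref{pic} it is killed by $1-\iota_*$. In the coordinates of Lemma \ref{normal}, this says that $(a+b\sigma_*)\eta_r=0$. Since $\sigma_*^2\eta_r=-\eta_r$, applying $a-b\sigma_*$ gives
\[
(a^2+b^2)\,\eta_r=0\quad\text{in }\CH^2(\Y_r,1).
\]
By Lemma \ref{normal}, $r$ lies over the generic point of $B$. Thus $\eta_r$ is non-torsion by Lemma \ref{spec} and Proposition \ref{nine}, and $a=b=0$.

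For the last assertion, note that $S$ is irreducible, being the image of $\mathrm{GL}_3(\C)\times B(\C)$ by Lemma \ref{normal}. It dominates the space of quartic forms, since a general quartic has 28 ordinary bitangents. So the points of $S$ with non-generic $f$ form a countable union of proper Zariski closed subsets.
\end{proof}

\begin{rem}
The surface in Proposition \ref{nine} is the member $t=1/2$ of the one-parameter family in \cite[Section 5]{Sat24}. In the notation of that paper, the identification is $(x,y,z,w)=((Z_0+2Z_1)/\sqrt2,\,Z_1,\,Z_2,\,W)$.
\end{rem}

\end{document}
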